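\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\quad\lower0.05cm\hbox{$\Box$}}
\newenvironment{proof}{\noindent{\sc Proof.}}{\qed\medskip}

\newcommand{\EE}{{\underline{\underline{E}}}}
\newcommand{\Ep}{{\underline{E}}}
\newcommand{\gdv}{{\underline{\underline{\mathrm{gd}}}\,}}
\newcommand{\gdp}{{\underline{\mathrm{gd}}\,}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Or}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
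\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hd}{\operatorname{hd}}

\begin{document}
\title{Homology of classifying spaces for the family of virtually cyclic subgroups of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a group has an $n$-dimensional classifying space for proper actions, then its classifying space for the family of virtually cyclic subgroups has no homology above degree $n+1$ with coefficients in any torsion Mackey functor. We also characterize the groups for which this holds for all Mackey functors. In particular, the source of the Farrell--Jones assembly map for the $K$-theory of the integral group ring is always carried by the $(n+1)$-skeleton.
\end{abstract}

\section{Introduction}

The Farrell--Jones conjecture \cite{FaJo93} predicts that the algebraic $K$-theory of a group ring $RG$ is an equivariant homology group of $\EE G$, the classifying space for the family of virtually cyclic subgroups. This homology is approached through a spectral sequence whose columns correspond to the dimensions of the cells. For this reason one wants to bound the minimal dimension $\gdv G$ of a model for $\EE G$ in terms of the better understood minimal dimension $\gdp G$ of a classifying space for proper actions.

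L\"uck asked for which groups the inequality $\gdv G\leq \gdp G+1$ holds (see Question 1.2 in \cite{Luc09}). It is known, among other cases, for virtually polycyclic and hyperbolic groups \cite{JuLe06}, \cite{LuWe12}, for braid groups by a theorem of Flores and Gonz\'alez-Meneses \cite{FlGo20}, and for mapping class groups \cite{NuPe17}; see \cite{FGL26} for recent work on surface braid groups. These proofs depend on a description of the commensurators of cyclic subgroups, which for braids comes from Nielsen--Thurston theory. No general geometric theorem of this kind is possible, since Degrijse and Petrosyan \cite{DePe14} showed that $\gdv G-\gdp G$ can be arbitrarily large.

However, the coefficients which occur in $K$-theory have transfers: they are Mackey functors. For proper actions, Mart\'inez-P\'erez and Nucinkis \cite{MaNu06} found that this makes a real difference. They proved that the dimension of a virtually torsion-free group measured with Mackey functors is its virtual cohomological dimension, although $\gdp G$ may be larger. Degrijse \cite{Deg13} extended their work to groups whose finite subgroups have bounded length.

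Our main result (Theorem \ref{main}) is that L\"uck's inequality holds for \emph{every} group when it is tested on homology with coefficients in torsion Mackey functors. That is, if $\gdp G=n$ and $M$ is such a functor, then
$$H_i^G(\EE G;M)=0\qquad\text{for } i>n+1.$$
We assume nothing about finite generation, torsion, roots or Baumslag--Solitar subgroups, and the bound is sharp. For arbitrary Mackey functors there is a dichotomy: either the same bound holds or there is no bound at all. The first case occurs exactly when $Z_G(g)/\langle g\rangle$ has finite rational homological dimension for every $g$ of infinite order. As a consequence (Corollary \ref{Ktheory}), for every group and every regular ring, the $(n+1)$-skeleton of any model for $\EE G$ carries the whole source of the assembly map.

We leave two questions open. We do not decide whether the finiteness of $\gdp G$ implies that of the geometric dimension $\gdv G$. Nor do we know whether it implies the above condition on centralizers. This is the usual sufficient condition for Burghelea's conjecture \cite{Bur85}, and it has been checked for many classes of groups \cite{Eck86}, \cite{EnMa16}.

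The paper is organized as follows. Section 2 recalls Bredon homology, the L\"uck--Weiermann pushout and Mackey functors. In Section 3 we bound the homological dimension of certain categories and deduce a version of Serre's theorem on finite extensions. Section 4 is the core of the paper. Instead of describing the roots of an element in its commensurator $L$, we pass to a semidirect product $\Q\rtimes L$. This does not change homology with torsion coefficients, and it turns quotients of centralizers into finite extensions of centralizers. The hardest case is the one in which different powers of the element are conjugate. Section 5 contains the proof of the main theorem and its consequences.

\section{Background}

\subsection{Classifying spaces and Bredon homology}

Given a family $\mathcal F$ of subgroups of $G$, a model for $E_{\mathcal F}G$ is a $G$-CW-complex with isotropy in $\mathcal F$ in which every member of $\mathcal F$ has contractible fixed set. We write $\Ep G$ and $\EE G$ for the families of finite and of virtually cyclic subgroups.

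If $\mathcal D$ is a small category and $M$ is a covariant functor from $\mathcal D$ to abelian groups, we put $H_*(\mathcal D;M)=\Tor_*^{\mathcal D}(\Z,M)$. This is the homology of the bar complex $\bigoplus_{d_0\to\cdots\to d_i}M(d_0)$, so it commutes with direct limits of functors and with directed unions of categories.

Let $\mathcal U$ be a set of subgroups of $G$ closed under conjugation. The \emph{orbit category} $\Or_{\mathcal U}$ has the members of $\mathcal U$ as objects, and the cosets $Vg$ with $gUg^{-1}\leq V$ as morphisms $U\to V$. A covariant functor $M$ on it consists of maps $\ind_U^V$ for the inclusions and maps $c_g$ for the conjugations. If $X$ is a $G$-CW-complex with isotropy in $\mathcal U$, then $V\mapsto C_*(X^V)$ is a complex of free contravariant functors, and its tensor product with $M$ computes the \emph{Bredon homology} $H_*^G(X;M)$. When $X^V$ is contractible for all $V\in\mathcal U$, this is $H_*(\Or_{\mathcal U};M)$.

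For an infinite cyclic subgroup $C\leq G$, let $N[C]$ be its commensurator. Let $\mathcal F[C]$ be the family of subgroups of $N[C]$ which are finite or commensurable with $C$.

\begin{theorem}\label{LW} {\rm (\cite{LuWe12}, Theorem 2.3)}
Let $C$ run over representatives of the conjugacy classes of commensurability classes of infinite cyclic subgroups of $G$. There is a homotopy pushout of $G$-CW-complexes
$$
\xymatrix{\coprod_C G\times_{N[C]}\Ep N[C]\ar[r]\ar[d] & \Ep G\ar[d]\\
\coprod_C G\times_{N[C]}E_{\mathcal F[C]}N[C]\ar[r] & \EE G.}
$$
\end{theorem}

An infinite virtually cyclic group $V$ has a largest finite normal subgroup $V_0$. The quotient $\overline V=V/V_0$ is infinite cyclic or infinite dihedral, and $V$ is said to be of \emph{type I} or of \emph{type II} accordingly. If $U\leq V$ has finite index, then $U_0=U\cap V_0$, so $\overline U\leq\overline V$.

\subsection{Mackey functors}

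\begin{definition}
A \emph{Mackey functor} for $G$ is a covariant functor $M$ on the orbit category of the virtually cyclic subgroups, together with maps $\res^V_{V'}:M(V)\to M(V')$ for the inclusions $V'\leq V$ of finite index. These maps are transitive, commute with conjugation, and satisfy $\res_V^V=\mathrm{id}$ and
\begin{equation}\label{dc}
\res^V_{V'}\ind_U^V=\sum_{v\in V'\backslash V/U}\ind_{V'\cap vUv^{-1}}^{V'}\,\res^{vUv^{-1}}_{V'\cap vUv^{-1}}\,c_v .
\end{equation}
We say that $M$ is \emph{torsion} if all its values are torsion groups.
\end{definition}

\begin{example}\label{examples}
For a $G$-module $W$, the coinvariants $V\mapsto W_V$ form a Mackey functor; this includes the constant functors. For a ring $R$, so do $V\mapsto K_j(RV)$ and $V\mapsto K_j(RV;\Z/m)$, by induction and restriction of modules. The last functor is torsion.
\end{example}

We will only use some of the restriction maps, and we will do so in two settings. In the first, $\mathcal U$ is a conjugation-invariant commensurability class of infinite virtually cyclic subgroups. In the second, $\mathcal U$ is the set of finite subgroups, a homomorphism $\theta$ from $G$ to a finite group is given, and we put $V_0=V\cap\ker\theta$.

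In both settings, call a finite index subgroup $V'\leq V$ \emph{full} if it contains $V_0$. A \emph{weak Mackey functor} is a covariant functor on $\Or_{\mathcal U}$ with restrictions to the full subgroups, subject to the same axioms. Formula (\ref{dc}) still makes sense, because $V'\cap U$ is full in $U$ when $V'$ is full in $V$. Kernels, cokernels and direct limits of weak Mackey functors are weak Mackey functors.

\begin{remark}\label{dress}
As in \cite{Dre73}, a weak Mackey functor $M$ extends additively to $G$-sets with isotropy in $\mathcal U$, and (\ref{dc}) becomes a base change formula. This has the following standard consequences.
\begin{enumerate}
\item Let $S$ be a finite $G$-set on which every $V_0$ acts trivially. Then $M_S(T)=M(S\times T)$ is a weak Mackey functor, and restriction and induction along the projection give morphisms $M\to M_S\to M$. For $S=G/H$ we have $H_*^G(X;M_S)=H_*^H(X;M)$.
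\item A finite $V/V_0$-set $S=\coprod V/V_i$ defines an endomorphism $[S]=\sum\ind_{V_i}^V\res^V_{V_i}$ of $M(V)$. We have $[S][T]=[S\times T]$, $[S]\ind_U^V=\ind_U^V[S|_U]$ and $\res^V_{V'}[S]=[S|_{V'}]\res^V_{V'}$.
\end{enumerate}
\end{remark}

\begin{remark}\label{top}
Suppose that homology vanishes above degree $D$ for all members of a class of functors closed under quotients. By the long exact sequence, every inclusion $M\subset M'$ in the class induces an injection on $H_D$.
\end{remark}

\section{Finite extensions}

Let a group $\Gamma$ act on a poset $\mathcal A$. Suppose that each $\gamma\in\mathcal A$ is assigned a subgroup $F_\gamma$ which fixes $\gamma$, in an equivariant and order-preserving way. We define a category $\G$ with objects the elements of $\mathcal A$ and with
$$\Hom_\G(\gamma',\gamma)=\{F_\gamma g\ |\ g\gamma'\leq\gamma\}.$$

\begin{lemma}\label{category}
Let $X$ be an $n$-dimensional $\Gamma$-CW-complex such that every $X^{F_\gamma}$ is contractible. Suppose that, for every $\gamma$ and every cell $c$ fixed by $F_\gamma$:
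\begin{itemize}
\item Among the elements $\gamma'\geq\gamma$ such that $F_{\gamma'}$ fixes $c$ there is a largest one, $\gamma^c$.
\item The quotient by $F_{\gamma^c}$ of the stabilizer of the pair $(c,\gamma^c)$ has homological dimension at most $d$.
\end{itemize}
Then $H_i(\G;I)=0$ for every functor $I$ and every $i>n+d$.
\end{lemma}

\begin{proof}
The complex $\gamma\mapsto C_*(X^{F_\gamma})$ is a resolution of length $n$ of the constant contravariant functor $\Z$. Consider the $\Gamma$-set of pairs $(c,\mu)$ such that $F_\mu$ fixes $c$ and $\mu=\mu^c$. The map $c\mapsto(c,\gamma^c)$ is a bijection from the cells of $X^{F_\gamma}$ to the pairs with $\gamma\leq\mu$. Hence each term of the resolution is a direct sum indexed by orbits of pairs.

If $S$ is the stabilizer of $(c,\mu)$, the corresponding summand is the quotient of $\Z\Hom_\G(-,\mu)$ by the free action of $S/F_\mu$. Its $j$-th $\Tor$ group with $I$ is $H_j(S/F_\mu;I(\mu))$, which is zero for $j>d$. The result follows.
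\end{proof}

The next statement is an analogue of Serre's theorem (\cite{Bro82}, VIII.3.1); compare \cite{MaNu06} and \cite{Deg13}. As in Serre's proof, we start from a crude bound and then examine the top degree.

\begin{proposition}\label{serre}
Let $\theta:\Gamma\to\Phi$ be a homomorphism to a finite group, with $\gdp(\ker\theta)\leq n$. Let $M$ be a weak Mackey functor on the finite subgroups of $\Gamma$. Then $H_i^\Gamma(\Ep\Gamma;M)=0$ for $i>n$.
\end{proposition}

\begin{proof}
We assume that $\theta$ is onto and argue by induction on $|\Phi|$. Since $\gdp\Gamma\leq n|\Phi|$ (\cite{Luc00}, Theorem 2.4), there is a largest degree $D$ in which some weak Mackey functor $M$ has nonzero homology. Suppose that $D>n$.

Let $S$ be the disjoint union of the sets $\Phi/H$ for the proper subgroups $H<\Phi$. By induction and Remark \ref{dress}, $M_S$ has no homology in degree $D$. By Remark \ref{top}, neither does the image of $M\to M_S$. So we may replace $M$ by the kernel of this map. The kernel vanishes on every $P$ with $\theta(P)\neq\Phi$, because such a $P$ fixes a point of $S$. The bar complex now shows that $H_*^\Gamma(\Ep\Gamma;M)$ is the homology of the full subcategory on the poset $\mathcal A$ of finite subgroups which map onto $\Phi$.

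For $P\in\mathcal A$, every coset $Pg$ meets $\ker\theta$ in a coset of $P_0$. So this subcategory is the category $\G$ associated with the action of $\ker\theta$ on $\mathcal A$ and the subgroups $F_P=P_0$. We check the hypotheses of Lemma \ref{category}, with $d=0$, for an $n$-dimensional model for $\Ep(\ker\theta)$.

Let $H\geq P_0$ be the stabilizer of a cell $c$, and put $F=\bigcap_{v\in P}vHv^{-1}$. Then $(PF)_0=F$. If $P\leq P'$ and $P'_0\leq H$, then $P'_0\leq F$ and $P'=PP'_0\leq PF$. Thus $P^c=PF$. If $h\in H$ normalizes $PF$, then for all $v\in P$ we have $v^{-1}hvh^{-1}\in PF\cap\ker\theta=F$. Hence $v^{-1}hv\in H$, and so $h\in F$. The lemma applies and contradicts $D>n$.
\end{proof}

\section{Commensurators}

\subsection{First properties}

Let $L$ be a group which commensurates an infinite cyclic subgroup $C=\langle z\rangle$, and let $\V(L)$ be the set of subgroups of $L$ commensurable with $C$. We write
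$$\HH_*(L;M)=H_*(\Or_{\V(L)};M).$$
Every finite subgroup of $L$ normalizes a finite index subgroup of $C$, so it lies in a member of $\V(L)$. Since $\V(L)$ is closed under finite intersections, the infinite join of $\coprod_{V\in\V(L)}L/V$ is a model $E$ for $E_{\mathcal F[C]}L$ with isotropy in $\V(L)$. Hence $\HH_*(L;M)=H_*^L(E;M)$.

There is a homomorphism $\delta:L\to\Q^\times$ such that $gz^mg^{-1}=z^{\delta(g)m}$ for sufficiently divisible $m$. We put
$$L^0=\delta^{-1}(\{\pm1\}),\qquad L^+=\delta^{-1}(\Q_{>0}).$$
Each $V\in\V(L)$ lies in $L^0$, and $V^+=V\cap L^+$ is its largest subgroup of type I. The rule $\tau(v)=b/a$, where $v^a=z^b$ and $a\neq0$, defines a homomorphism $\tau:V^+\to\Q$ with kernel $V_0$. Let $\ell(V)$ be the positive generator of its image. Then $\ell(gVg^{-1})=|\delta(g)|\ell(V)$, and $\ell(U)$ is an integer multiple of $\ell(V)$ when $U\leq V$. We denote the $q$-adic valuation by $\nu_q$ and write $\nu_q(V)=\nu_q(\ell(V))$.

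\begin{remark}\label{normal}
The group $L^0$ is the directed union of the normalizers $N_L\langle z^j\rangle$. So $\Or_{\V(L^0)}$ is the directed union of the orbit categories of finite subgroups of the groups $N_L\langle z^j\rangle/\langle z^j\rangle$.

If $L^0\leq L'\leq L$, then $L/L'$ acts freely on the $L'$-orbits of cells of $E$, and the Bredon chain complex for $L$ is obtained from the one for $L'$ by taking coinvariants. So there is a spectral sequence
$$H_i(L/L';\HH_j(L';M))\Longrightarrow\HH_{i+j}(L;M).$$
\end{remark}

\subsection{Adjoining roots}

For the rest of this section we fix an $n$-dimensional model $X$ for $\Ep L$. Let $\Z\leq A\leq\Q$ be a subgroup invariant under $\delta(L)$, and define
$$L_A=A\rtimes L,\qquad (a,g)(b,h)=(a+\delta(g)b,\,gh).$$
We identify $L$ with $0\times L$, but the distinguished element of $L_A$ will be
$$\tilde z=(1,z).$$
It commutes with $A$, and $g\tilde z^mg^{-1}=\tilde z^{\delta(g)m}$ for $g\in L$ and sufficiently divisible $m$. So $L_A$ commensurates $\langle\tilde z\rangle$ with the same character $\delta$, and the previous subsection applies to it.

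A member $V$ of $\V(L_A)$ meets $A$ trivially, so it projects isomorphically onto a member of $\V(L)$. Hence weak Mackey functors on $\V(L)$ pull back to $\V(L_A)$. On $V^+$ the first coordinate is a homomorphism which agrees with $\tau$ on the powers of $\tilde z$, so it equals $\tau$. In particular,
\begin{equation}\label{levels}
\ell(V)\in A\quad\text{and}\quad V_0\leq L\qquad\text{for all } V\in\V(L_A).
\end{equation}

\begin{lemma}\label{crude}
If $\delta(L)$ is finitely generated of rank $r$, then $\HH_i(L_A;M)=0$ for every weak Mackey functor $M$ on $\V(L_A)$ and every $i>n+r$.
\end{lemma}

\begin{proof}
By Remark \ref{normal} we may assume that $L=L^0$ and $r=0$. Then $\Or_{\V(L_A)}$ is the directed union of the orbit categories of finite subgroups of the groups
$$\Gamma=\big(\tfrac1m\Z\rtimes N_L\langle z^j\rangle\big)/\langle\tilde z^j\rangle,\qquad \tfrac1m\in A,\quad j\geq1.$$
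The formula $\theta(a,g)=(a+j\Z,\delta(g))$ defines a homomorphism from $\Gamma$ to the finite group $(\frac1m\Z/j\Z)\rtimes\{\pm1\}$. Its kernel is isomorphic to the centralizer $Z_L(z^j)$, so $\gdp(\ker\theta)\leq n$. It meets a finite subgroup $V/\langle\tilde z^j\rangle$ in the image of $V_0$. Thus $M$ gives a weak Mackey functor with respect to $\theta$, and Proposition \ref{serre} applies.
\end{proof}

We now compare $L_A$ with $L$. Let $\underline A$ be the contravariant functor $V\mapsto A^V$ on $\Or_{\V(L)}$. Its value is $A$ on subgroups of type I and zero on subgroups of type II.

\begin{lemma}\label{gysin}
Suppose that $A=\Q$, or that $L=L^+$ and $\ell(V)\in A$ for all $V\in\V(L)$. There is a class $e_A\in\Ext^2(\Z,\underline A)$, natural in $A$, such that for every functor $M$ on $\Or_{\V(L)}$ the following sequence is exact:
$$\HH_i(L_A;M)\longrightarrow\HH_i(L;M)\stackrel{e_A}{\longrightarrow}\Tor_{i-2}(\underline A,M)\longrightarrow\HH_{i-1}(L_A;M).$$
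\end{lemma}

\begin{proof}
Let $\tilde E$ be the model for $L_A$ described above. The group $A$ acts freely on it, and $\tilde E/A$ is an $L$-complex with isotropy in $\V(L)$. Its Bredon homology is $\HH_*(L_A;M)$. For $V\in\V(L)$ we have
$$(\tilde E/A)^V=\Big(\coprod_{\tilde V}\tilde E^{\tilde V}\Big)\Big/A,$$
where $\tilde V$ runs over the members of $\V(L_A)$ which project onto $V$.

These lifts are the graphs of the cocycles $V\to A$ which extend $\tau$. If $V$ is of type I there is exactly one. If $V$ is of type II, such a cocycle is determined by its value on one reflection, and this value is arbitrary. Conjugation by $a$ changes it by $2a$, so $A=\Q$ permutes the lifts simply transitively. In both cases $(\tilde E/A)^V$ is a $K(A^V,1)$.

Therefore $V\mapsto C_*((\tilde E/A)^V)$ is a complex of free functors whose homology is $\Z$ in degree 0, $\underline A$ in degree 1, and zero otherwise. We let $e_A$ be its $k$-invariant. The sequence is obtained by tensoring with $M$.
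\end{proof}

\subsection{Pure functors}

It remains to remove the dependence on $r$ in Lemma \ref{crude}. Let $M$ be a weak Mackey functor on $\V(L_A)$ with values in vector spaces over a prime field $k$. We treat two cases in parallel:
\begin{itemize}
\item \textbf{Case I}: $L=L^+$, so that all members of $\V(L_A)$ are of type I. We put $d=1$.
\item \textbf{Case II}: $M$ vanishes on the subgroups of type I. We put $d=0$.
\end{itemize}

\begin{definition}
Let $q$ be a prime and $s\in\Z\cup\{\infty\}$. We say that $M$ is \emph{pure at $q$, of level $s$}, if the following conditions hold:
\begin{itemize}
\item If $s$ is finite, then $\nu_q\circ\delta=0$, and $M(V)=0$ whenever $\nu_q(V)>s$.
\item If $j\geq0$ and $\nu_q(V)+j\leq s$, then the restrictions from $V$ to the full subgroups $V'$ with $\ell(V')=q^j\ell(V)$ are jointly injective.
\end{itemize}
\end{definition}

\begin{proposition}\label{pure}
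If $M$ is pure at every prime, then it embeds in a weak Mackey functor $M'$ over $k$, belonging to the same case, such that $\HH_i(L_A;M')=0$ for $i>n$.
\end{proposition}

\begin{proof}
We may assume that $M\neq0$. Let $s_q$ be the level at $q$, and put
$$\Omega=\{r\in\Q_{>0}\ |\ \nu_q(r)\leq s_q\text{ for all }q\}.$$
This set is directed by divisibility and invariant under multiplication by $|\delta(L)|$. Moreover, $M(V)=0$ unless $\ell(V)\in\Omega$.

\medskip
\textbf{1. Germs.} For $r\in\Omega$, let $\Lambda_r=r\Z$ in Case I and $\Lambda_r=r\Z\rtimes\{\pm1\}$ in Case II. A \emph{marking} of a subgroup $V\in\V(L_A)$ with $\ell(V)\in\Omega$ is an epimorphism $\phi:V\to\Lambda_{\ell(V)}$ with kernel $V_0$. For each multiple $r\in\Omega$ of $\ell(V)$, it restricts to a marking of the full subgroup $V_r=\phi^{-1}(\Lambda_r)$. Two markings have the same \emph{germ} if these restrictions coincide for some $r$. All markings with germ $\gamma$ have the same kernel, which we denote by $F_\gamma$.

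Write $\gamma'\leq\gamma$ if, for some $r$, we have $V'_r\leq V_r$ and the two markings agree on $V'_r$. In this case $V_r=V'_rF_\gamma$. The group $L_A$ acts on the poset of germs by
$$(g\phi)(v)=|\delta(g)|\cdot\phi(g^{-1}vg),$$
where the scalar multiplies the translation part. Let $\G$ be the associated category, as in Section 3.

\medskip
\textbf{2. The homology of $\G$ vanishes above degree $n+d$.} We apply Lemma \ref{category} to $X$, on which $L_A$ acts through $L$. Let $c$ be a cell fixed by $F_\gamma$, and let $H$ be the finite group of elements of $L$ which fix $c$ and have $\delta=1$. It contains $F_\gamma$, by (\ref{levels}). It also centralizes $A$, so its conjugates in $L_A$ are its conjugates in $L$.

The groups $\bigcap_{v\in V_r}vHv^{-1}$ increase with $r$, so they are eventually equal to some $F\leq H$. For such $r$, the group $V_r$ normalizes $F$ and $V_r\cap F=F_\gamma$. So the marking of $V_r$ extends to a marking of $V_rF$ with kernel $F$. Let $\mu$ be its germ. If $\gamma'\geq\gamma$ and $F_{\gamma'}$ fixes $c$, then $F_{\gamma'}$ lies in $H$ and is normalized by some $V_r$. Thus $F_{\gamma'}\leq F$ and $\gamma'\leq\mu$. This shows that $\gamma^c=\mu$.

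Suppose that $g=(a,h)$ fixes $c$ and $\mu$. Since $h$ has finite order, $|\delta(g)|=1$. Hence, for some $r$, the element $g$ normalizes $V_rF$ and centralizes it modulo $F$. It follows that $\delta(g)=1$, so $h\in H$. Projecting to $L$ the relation $v^{-1}gv\in Fg$, we get $v^{-1}hv\in H$ for all $v\in V_r$, that is, $h\in F$. So the stabilizer of $(c,\mu)$ modulo $F$ is a subgroup of $A$, and it has homological dimension at most 1. In Case II, the commutator of $a$ with a reflection is $\pm2a$ and has to lie in $F$, so $a=0$. This proves the claim.

\medskip
\textbf{3. The functor $M'$.} For a germ $\gamma$, let $M(\gamma)$ be the direct limit of the groups $M(V_r)$ under restriction. If $\gamma'\leq\gamma$, the inductions $M(V'_r)\to M(V_r)$ commute with these restrictions, since (\ref{dc}) has a single term. So $\gamma\mapsto M(\gamma)$ is a covariant functor on $\G$. The same is true of
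$$I(\gamma)=\{\text{all functions } X^{F_\gamma}\to M(\gamma)\},$$
which contains $M(\gamma)$ as the constant functions.

For $V\in\V(L_A)$, let $\Sigma(V)$ be the set of germs of markings of full subgroups of $V$. It is empty if $\ell(V)\notin\Omega$, and also in Case II if $V$ is of type I. Otherwise it has two $\overline V$-orbits. Indeed, in Case I a germ is determined by a sign, and $\overline V$ acts trivially. In Case II it is determined by a sign and a reflection of $\overline V$, and $\overline V$ acts freely. Define
$$W(V)=\prod_{\gamma\in\Sigma(V)}I(\gamma),\qquad M'(V)=W(V)^{\overline V}.$$

If $U\leq V$, enlarging the kernel of a marking to $V_0$ gives an injection $\Sigma(U)\to\Sigma(V)$. Its image consists of the germs represented inside $UV_0$. Applying $I$ and extending by zero, we obtain a $\overline U$-map $\iota:W(U)\to W(V)$. If $V'$ is full in $V$, there is also a projection $\pi:W(V)\to W(V')$. On $M'$ we define
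$$\ind_U^V=\sum_{v\in\overline V/\overline U}v\,\iota,\qquad\res^V_{V'}=\pi.$$
The equality $V'\cap UV_0=(V'\cap U)V_0$ shows that $\pi\iota:W(U)\to W(V')$ is the composite of $\pi:W(U)\to W(U\cap V')$ and $\iota:W(U\cap V')\to W(V')$. Decomposing $\overline V/\overline U$ into $\overline{V'}$-orbits then gives (\ref{dc}). So $M'$ is a weak Mackey functor, belonging to the same case as $M$.

Let $\eta:M(V)\to M'(V)$ send $x$ to the family of its restrictions to the germs in $\Sigma(V)$. It clearly commutes with conjugation and restriction. To deal with $\ind_U^V$, we may assume that $M(U)\neq0$. Given $\gamma\in\Sigma(V)$, represent it on a subgroup $V_r$ with $r$ a multiple of $\ell(U)$. The translations of $\overline{V_r}$ act trivially on $\overline V/\overline U$, so the orbits of $\overline{V_r}$ on this set have one or two points. Orbits with two points occur only in Case II. Their stabilizers are of type I, so they contribute zero to formula (\ref{dc}) for $\res^V_{V_r}\ind_U^Vx$. The fixed points contribute exactly the $\gamma$-component of $\sum_v v\,\iota\,\eta(x)$. Hence $\eta$ is a morphism.

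Suppose that $\eta(x)=0$ for some nonzero $x\in M(V)$. Since $\Sigma(V)$ has only two orbits, there is a multiple $r\in\Omega$ of $\ell(V)$ such that $x$ restricts to zero on all full subgroups $V'$ with $\ell(V')=r$. This contradicts purity, applied to the primes dividing $r/\ell(V)$ one at a time. So $\eta$ is injective.

\medskip
\textbf{4. The homology of $M'$.} Put $T_j(V)=H_j\big(\overline V;\bigoplus_{\gamma\in\Sigma(V)}I(\gamma)\big)$. We claim that $T_d\simeq M'$ as covariant functors, and that $T_j=0$ for $j\neq d$.

In Case I, $\overline V\simeq\Z$ acts freely on $X^{V_0}$, so each $I(\gamma)$ is a coinduced module and $T_0=0$. The positive generator of $\overline V$ identifies $H_1$ with the invariants, and under this identification the map induced by $\overline U\leq\overline V$ is the sum over cosets. In Case II, $\overline V$ permutes the summands freely, so only $T_0$ is nonzero. Summation over $\overline V$ identifies it with $M'$.

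Now let $B(\gamma,V)$ be the free abelian group on the cosets $Vg$ such that $g\gamma$ is represented inside $V$. It is contravariant on $\G$ and covariant on $\Or_{\V(L_A)}$. If $\gamma$ is represented on the groups $U_r$, then $B(\gamma,-)$ is the direct limit of the free functors $\Z\Hom(U_r,-)$. Thus its homology is $\Z$, concentrated in degree zero. Associativity of the derived tensor product gives a spectral sequence
$$\HH_i\big(L_A;\,V\mapsto\Tor_j^\G(B(-,V),I)\big)\Longrightarrow H_{i+j}(\G;I).$$
A germ represented inside $V$ lies below exactly one element of $\Sigma(V)$. Therefore $B(-,V)$ is the quotient of $\bigoplus_{\gamma\in\Sigma(V)}\Z\Hom_\G(-,\gamma)$ by the free action of $\overline V$, and $\Tor_j^\G(B(-,V),I)=T_j(V)$, naturally in $V$. We conclude that $\HH_i(L_A;M')\simeq H_{i+d}(\G;I)$, which is zero for $i>n$ by Step 2.
\end{proof}

\subsection{The bound for the enlarged commensurator}

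We will reduce an arbitrary functor to a pure one by means of idempotents of Burnside rings, a technique which goes back to Dress \cite{Dre73}.

\begin{proposition}\label{bound}
If $M$ is a weak Mackey functor on $\V(L_\Q)$ over a prime field $k$, then $\HH_i(L_\Q;M)=0$ for $i>n+1$.
\end{proposition}

\begin{proof}
By a direct limit argument we may assume that $\delta(L)$ is finitely generated. Suppose that the statement fails. Lemma \ref{crude} allows us to choose a counterexample $M$ in the largest possible degree.

Consider the map $M\to M_S$, where $S=L/L^+$. Its kernel vanishes on the subgroups of type I. By Remarks \ref{dress} and \ref{top}, either this kernel is a counterexample, or $M$ is a counterexample for $L^+$. So we may assume that we are in Case I or in Case II. Let $\rho$ be the characteristic of $k$ if it is positive and we are in Case I, and let $\rho=2$ otherwise.

Replace $L$ by the kernel of $\nu_\rho\circ\delta$. By Remark \ref{normal}, there is still nonzero homology in some degree greater than $n$. Now $\Q$ is the union of the invariant subgroups $A=\rho^{-b}\Z_{(\rho)}$, so we can fix $b\geq0$ such that $\HH_D(L_A;M)\neq0$ for some $D>n$. Using Lemma \ref{crude} again, we take $D$ as large as possible, allowing all subgroups between $L^0$ and $L$ and all functors over $k$ which belong to our case.

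We will modify $L$ and $M$, keeping $\HH_D\neq0$, until $M$ is pure at every prime. Proposition \ref{pure} and Remark \ref{top} will then give a contradiction.

\medskip
\textbf{1. Idempotents at a prime $q\neq\rho$.} Let $V$ be of type I in Case I and of type II in Case II. Its full subgroups $V'$ of index $q^j$ form a single conjugacy class. Define an endomorphism of $M(V)$ by
$$f_j=q^{-j}[V/V']\ \text{ in Case I},\qquad f_j=[V/V']\ \text{ in Case II}.$$
Let $U\leq V$ be of the same type, with $\ell(U)=m\ell(V)$, and put $j'=\max(j-\nu_q(m),0)$. We claim that restricting the set $V/V'$ to $U$ turns $f_j$ into $f_{j'}$.

In Case I this holds because $V/V'$ splits into $q^{j-j'}$ orbits of size $q^{j'}$. In Case II, identify $V/V'$ with $\Z/q^j$, so that the reflections of $\overline U$ act by $x\mapsto c+mt-x$ for a fixed $c$ and $t\in\Z$. As $q$ is odd, their fixed points form a single orbit, of size $q^{j'}$. The other orbits have stabilizers of type I and act as zero. This proves the claim.

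In particular $\res^V_{V'}f_j=\res^V_{V'}$. So $f_j$ is an idempotent with the same kernel as $\res^V_{V'}$, and $f_{j+1}f_j=f_{j+1}$. For $t\in\Z$, let $\varepsilon_t$ act on $M(V)$ as $f_j$ with $j=\max(t-\nu_q(V),0)$. By Remark \ref{dress}, the $\varepsilon_t$ are commuting idempotents which commute with induction and restriction. Conjugation by $g$ takes $\varepsilon_t$ to $\varepsilon_{t+\nu_q(\delta(g))}$.

Put $M^t=(\varepsilon_t-\varepsilon_{t+1})M$ and $M^\infty=M/\bigoplus_{t\in\Z}M^t$. On $M^\infty$ every $\varepsilon_u$ is the identity, so this functor is pure at $q$ of level $\infty$. On $M^t$, the operator $\varepsilon_u$ is the identity for $u\leq t$ and zero for $u>t$. So $M^t$ is pure at $q$ of level $t$, as a functor for the subgroup $L'=\ker(\nu_q\circ\delta)$. These identities pass to subfunctors, quotients and direct limits. Hence purity at $q$ will survive all later modifications.

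\medskip
\textbf{2. The primes with $\nu_q\circ\delta\neq0$.} There are finitely many, and we treat them in turn. If $\HH_D(L_A;M^\infty)\neq0$, we replace $M$ by $M^\infty$. Otherwise $\HH_D(L_A;\bigoplus_tM^t)\neq0$. The group $L/L'\simeq\Z$ permutes the summands freely, so by Remark \ref{normal} this homology is a direct sum of groups $\HH_D(L'_A;M^t)$. We replace $L$ by $L'$, and $M$ by an $M^t$ for which this group is nonzero.

\medskip
\textbf{3. The remaining primes $q\neq\rho$.} Fix a nonzero class $x\in\HH_D(L_A;M)$. Now each $M^t$ with $t$ finite is a direct summand of $M$. If $x$ maps to zero in $\HH_D(L_A;M^\infty)$, then it comes from $\bigoplus_tM^t$, and so it has nonzero image under the projection onto some $M^t$. In either case $x$ survives in a quotient of $M$ which is pure at $q$. We do this successively for all the remaining primes and pass to the direct limit, in which $x$ is still nonzero.

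\medskip
\textbf{4. The prime $\rho$.} Let $M_t(V)$ consist of the elements which restrict to zero on every full subgroup $V'\leq V$ with $\nu_\rho(V')\geq t$. By (\ref{dc}), the $M_t$ form an increasing sequence of weak Mackey subfunctors. By (\ref{levels}), every $V$ has $\nu_\rho(V)\geq-b$, so $M_{-b}=0$.

A full subgroup $V'$ with $\ell(V')=m\ell(V)$ lies in a full subgroup $V''$ with $\ell(V'')=m'\ell(V)$ for every divisor $m'$ of $m$. It follows that $M_{t+1}/M_t$ is pure at $\rho$ of level $t$, and that $M/\bigcup_tM_t$ is pure at $\rho$ of level $\infty$. Since the filtration starts at zero, one of these functors has $\HH_D\neq0$. This completes the proof.
\end{proof}

\section{Classifying space for the family of virtually cyclic subgroups}

We can now prove our main result.

\begin{theorem}\label{main}
Let $G$ be a group with $\gdp G=n<\infty$.
\begin{enumerate}
\item For every torsion Mackey functor $M$, we have $H_i^G(\EE G;M)=0$ for $i>n+1$.
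\item The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $H_i^G(\EE G;M)=0$ for $i>n+1$ and every Mackey functor $M$.
\item[(b)] There is an integer $m$ such that $H_i^G(\EE G;M)=0$ for $i>m$ and every Mackey functor $M$.
\item[(c)] $\hd_\Q(Z_G(g)/\langle g\rangle)<\infty$ for every $g\in G$ of infinite order.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces in the upper row of the pushout of Theorem \ref{LW} have models of dimension at most $n$. By the Mayer--Vietoris sequence, the desired vanishing for a functor $M$ will follow if $\HH_i(L;M)=0$ for $i>n+1$ and every commensurator $L=N[C]$.

\medskip
\textbf{1. Torsion coefficients.} A torsion functor is a direct limit of finite extensions of functors over fields $\mathbb F_p$. So we may assume that $M$ is defined over $\mathbb F_p$. Take $A=\Q$ in Lemma \ref{gysin}. The groups $\Tor_*(\underline\Q,M)$ are rational vector spaces annihilated by $p$, so they are zero. Hence $\HH_i(L_\Q;M)$ maps onto $\HH_i(L;M)$, and Proposition \ref{bound} proves the first part of the theorem.

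\medskip
\textbf{2. Rational coefficients.} Assume (c), and let $M$ be a weak Mackey functor on $\V(L)$ over $\Q$. If $S=L/L^+$ has two points, the idempotent $\frac12[S]$ splits $M$ into a direct summand of $M_S$ and a functor which vanishes on the subgroups of type I. The functor $\underline\Q$ has a free resolution with all its generators at subgroups of type I. So its $\Tor$ groups with the second summand are zero, and that summand is handled as in Step 1. By Remark \ref{dress}, the first summand reduces us to the case $L=L^+$. We may also assume that $\delta(L)$ is finitely generated.

We begin with $L^0$, which is now the union of the centralizers $Z_L(z^j)$. The groups $Z_L(z^j)/\langle z^j\rangle$ have finite rational homological dimension. As $\hd_\Q Z_L(z^j)\leq n$, the ordinary Gysin sequence shows that this dimension is less than $n$. By Remark \ref{normal}, the constant functor satisfies $\HH_i(L^0;\Q)=0$ for $i\geq n$. So the algebra $\Ext^*(\Q,\Q)$ of the category $\Or_{\V(L^0)}$ vanishes in those degrees, and $e_\Q$ is nilpotent.

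On the other hand, by Lemma \ref{gysin} and Proposition \ref{bound}, the map
$$e_\Q:\HH_i(L^0;M)\longrightarrow\HH_{i-2}(L^0;M)$$
is injective for $i>n+1$. Hence $\HH_i(L^0;M)$ vanishes above a degree which does not depend on $M$. By Remark \ref{normal}, the same is true for $L$.

Let $M(1)$ be the functor obtained from $M$ by multiplying each $c_g$ by $\delta(g)$, so that $\Tor_i(\underline\Q,M(1))=\HH_i(L;M)$. Lemma \ref{gysin} and Proposition \ref{bound} give a surjection $\HH_{i+2}(L;M(1))\to\HH_i(L;M)$ for $i>n$. Iterating it, we obtain $\HH_i(L;M)=0$ for $i>n$.

\medskip
\textbf{3. Arbitrary coefficients.} For any Mackey functor $M$, the kernel and the cokernel of $M\to M\otimes\Q$ are torsion. Assuming (c), Steps 1 and 2 show that the image of this map has no homology above degree $n+1$, and then that $M$ has none either. So (c) implies (a), and clearly (a) implies (b).

Finally, assume (b). Let $C$ be infinite cyclic, put $\Gamma=N_G(C)/C$, and let $W$ be a $\Q\Gamma$-module. Taking fixed points preserves pullbacks, so
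$$M(V)=W\otimes_{\Q\Gamma}\Q[(G/V)^C]$$
is a Mackey functor, with restrictions given by summing over fibres. The fixed set $(\EE G)^C$ is a contractible $\Gamma$-complex with finite stabilizers, so $H_*^G(\EE G;M)=H_*(\Gamma;W)$. Hence $\hd_\Q\Gamma\leq m$, and (c) follows.
\end{proof}

\begin{remark}
The bound is sharp. For $G=\Z^n$ with $n\geq2$, the orbit spaces in Theorem \ref{LW} are tori of dimensions $n$ and $n-1$. With constant coefficients, $H_{n+1}^G(\EE G;\mathbb F_p)$ is the kernel of the sum map $\bigoplus_C\mathbb F_p\to\mathbb F_p$, which is nonzero.
\end{remark}

Condition (c) can only fail in the presence of highly divisible elements.

\begin{proposition}\label{roots}
Let $\gdp G=n<\infty$, and let $g\in G$ have infinite order. Suppose that there are a prime $p$ and an integer $b\geq0$ such that, for every virtually cyclic subgroup $V\leq Z_G(g)$ containing $g$, the image of $g$ in $\overline V$ is not a $p^b$-th power. Then $\hd_\Q(Z_G(g)/\langle g\rangle)<\infty$.
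\end{proposition}

\begin{proof}
Take $L=Z_G(g)$, $z=g$ and $A=p^{-b}\Z_{(p)}$. Applying the hypothesis to $V\langle g\rangle$, we get $\ell(V)\in A$ for all $V\in\V(L)$. By Lemma \ref{gysin}, $e_\Q$ is the image of $e_A$. So the homomorphism $\HH_{2j}(L;\Z)\to\Q$ defined by $e_\Q^j$ takes its values in $p^{-bj}\Z_{(p)}$.

For $2j>n+1$ the argument of Step 1 above gives $\HH_{2j}(L;\mathbb F_p)=0$, so $\HH_{2j}(L;\Z)$ is $p$-divisible. Hence this homomorphism is zero, and $e_\Q^j=0$. As in Step 2, $\HH_i(L;M)$ vanishes above a fixed degree for all rational weak Mackey functors $M$. For a $\Q[L/\langle g\rangle]$-module $W$ and $M(V)=W_V$, this group is $H_i(L/\langle g\rangle;W)$.
\end{proof}

For example, (a) holds for every residually finite group of finite geometric dimension. Such a group is torsion-free, and we may take for $p$ any prime dividing the order of the image of $g$ in a finite quotient.

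We finish with the application to $K$-theory. We write $H_*^G(-;\mathbf K_R)$ for the equivariant homology theory of \cite{DaLu98} associated with the non-connective $K$-theory of a ring $R$.

\begin{corollary}\label{Ktheory}
Let $\gdp G=n<\infty$, let $Y$ be any model for $\EE G$, with skeleta $Y^s$, and let $R$ be a ring.
\begin{enumerate}
\item For every $m\geq2$, the theory $h_*=H_*^G(-;\mathbf K_R/m)$ satisfies
$$h_*(Y)\simeq\operatorname{im}\big(h_*(Y^{n+1})\to h_*(Y^{n+2})\big).$$
If $G$ satisfies (c), the same holds for $h_*=H_*^G(-;\mathbf K_R)$.
\item If $R$ is regular, for instance if $R=\Z$, then $H_*^G(Y^{n+1};\mathbf K_R)\to H_*^G(Y;\mathbf K_R)$ is onto, with no further hypothesis on $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Example \ref{examples} and Theorem \ref{main}, the cellular complex $h_*(Y^s,Y^{s-1})$ is exact at every $s>n+1$. For such $s$, the exact sequences of the pairs give two facts. First, $h_*(Y^s)$ and $h_*(Y^{s-1})$ have the same image in $h_*(Y^{s+1})$. Second, a class in $h_*(Y^{s-2})$ which dies in $Y^s$ already dies in $Y^{s-1}$. The first statement follows.

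For the second, the map $H_*^G(\Ep G;\mathbf K_R)\to H_*^G(Y;\mathbf K_R)$ is split injective by a theorem of Bartels \cite{Bar03}. For regular $R$ it is a rational isomorphism, by a theorem of L\"uck and Steimle \cite{LuSt16}. So every class is the sum of a class coming from $\Ep G$ and a torsion class. The former comes from $Y^n$, by cellular approximation. The latter is the Bockstein of a class with coefficients modulo some $m$, and that class comes from $Y^{n+1}$ by the first statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar03} A. Bartels, On the domain of the assembly map in algebraic $K$-theory, \emph{Algebr. Geom. Topol.} 3 (2003), 1037--1050.

\bibitem{Bro82} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Bur85} D. Burghelea, The cyclic homology of the group rings, \emph{Comment. Math. Helv.} 60 (1985), 354--365.

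\bibitem{DaLu98} J. F. Davis and W. L\"uck, Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory, \emph{$K$-Theory} 15 (1998), 201--252.

\bibitem{Deg13} D. Degrijse, Bredon cohomological dimensions for proper actions and Mackey functors, arXiv:1305.1227.

\bibitem{DePe14} D. Degrijse and N. Petrosyan, Geometric dimension of groups for the family of virtually cyclic subgroups, \emph{J. Topol.} 7 (2014), 697--726.

\bibitem{Dre73} A. Dress, Contributions to the theory of induced representations, in \emph{Algebraic $K$-theory II}, Lecture Notes in Mathematics 342, Springer, 1973, 183--240.

\bibitem{Eck86} B. Eckmann, Cyclic homology of groups and the Bass conjecture, \emph{Comment. Math. Helv.} 61 (1986), 193--202.

\bibitem{EnMa16} A. Engel and M. Marcinkowski, Burghelea conjecture and asymptotic dimension of groups, arXiv:1610.10076.

\bibitem{FaJo93} F. T. Farrell and L. E. Jones, Isomorphism conjectures in algebraic $K$-theory, \emph{J. Amer. Math. Soc.} 6 (1993), 249--297.

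\bibitem{FlGo20} R. Flores and J. Gonz\'alez-Meneses, Classifying spaces for the family of virtually cyclic subgroups of braid groups, \emph{Int. Math. Res. Not.} (2020).

\bibitem{FGL26} R. Flores, J. Gonz\'alez-Meneses and P. L. Le\'on-\'Alvarez, Classifying spaces for families of virtually abelian subgroups of surface braid groups, arXiv:2604.15243.

\bibitem{JuLe06} D. Juan-Pineda and I. J. Leary, On classifying spaces for the family of virtually cyclic subgroups, \emph{Contemp. Math.} 407 (2006), 135--145.

\bibitem{Luc00} W. L\"uck, The type of the classifying space for a family of subgroups, \emph{J. Pure Appl. Algebra} 149 (2000), 177--203.

\bibitem{Luc09} W. L\"uck, On the classifying space of the family of finite and of virtually cyclic subgroups for CAT(0)-groups, \emph{M\"unster J. Math.} 2 (2009), 201--214.

\bibitem{LuSt16} W. L\"uck and W. Steimle, Splitting the relative assembly map, Nil-terms and involutions, \emph{Ann. K-Theory} 1 (2016), 339--377.

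\bibitem{LuWe12} W. L\"uck and M. Weiermann, On the classifying space of the family of virtually cyclic subgroups, \emph{Pure Appl. Math. Q.} 8 (2012), 497--555.

\bibitem{MaNu06} C. Mart\'inez-P\'erez and B. Nucinkis, Cohomological dimension of Mackey functors for infinite groups, \emph{J. London Math. Soc.} 74 (2006), 379--396.

\bibitem{NuPe17} B. Nucinkis and N. Petrosyan, Hierarchically cocompact classifying spaces for mapping class groups of surfaces, arXiv:1712.00496.

\end{thebibliography}

\end{document}
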